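\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[all]{xy}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\FM}{\mathsf{FM}}
\DeclareMathOperator{\QCoh}{\mathsf{QCoh}}
\DeclareMathOperator{\pr}{\mathsf{pr}}
\DeclareMathOperator{\id}{\mathsf{id}}
\DeclareMathOperator{\Ho}{\mathsf{H}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\FF}{\mathsf{F}}
\newcommand{\reg}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\IA}{\mathbb{A}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\blank}{\underline{\,\,\,\,}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

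\title[Reconstruction by moving a double point]{Reconstructing a sheaf from its tautological image by moving a double point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth quasi-projective variety of dimension at least two, and let $n\ge 2$. Krug and Rennemo proved that the structure sheaf and the ideal sheaf of the universal family over the Hilbert scheme $X^{[n]}$ induce functors $\D(X)\to\D(X^{[n]})$ which have left-inverses. We give a shorter and more elementary proof, with a single construction for all $n$: we keep $n-2$ reduced points fixed and move one double point. The only cohomology that has to be computed is that of line bundles on projective space.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a smooth quasi-projective variety, and let $\Xi\subset X^{[n]}\times X$ be the universal family over its Hilbert scheme of $n$ points. The structure sheaf and the ideal sheaf of $\Xi$ are the kernels of two Fourier--Mukai transforms from $X$ to $X^{[n]}$,
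\[
(\blank)^{[n]}:=\FM_{\reg_\Xi}\quad,\quad \FF_n:=\FM_{\cI_\Xi}\,.
\]
The first one takes a vector bundle $E$ to the tautological bundle $E^{[n]}$, whose fibre over $\xi$ is $\Ho^0(E_{\mid\xi})$. One would like to know whether these functors lose any information.

Biswas and Nagaraj \cite{BN} showed that $E^{[n]}$ determines the vector bundle $E$ if $X$ is a projective surface, but not if $X=\IP^1$. For vector bundles on projective varieties of dimension at least two, see also \cite[Prop.\ 2.1]{BDKP}. For $n\ge2$, the functor $\FF_n$ is a $\IP^{n-1}$-functor if $X$ is a K3 surface \cite{Add}. If $X$ is projective with exceptional structure sheaf, it is fully faithful for $\dim X=2$ and $n\ge 2$ by \cite{KS}, and for $\dim X\ge 2$ and $n=2$ by \cite{BFR}. The general answer is the following theorem of Krug and Rennemo \cite[Thm.\ 1.2]{KR}, of which we give a new proof.

\begin{theorem}[Theorem \ref{thm:G}]\label{thm:main}
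Let $X$ be a smooth quasi-projective variety of dimension $d\ge 2$. Then $(\blank)^{[n]}$ has a left-inverse for every $n\ge1$, and $\FF_n$ has a left-inverse for every $n\ge 2$. Hence, for these $n$, the functors are faithful, and each of $E^{[n]}$ and $\FF_n(E)$ determines $E\in\D(X)$ up to isomorphism.
\end{theorem}

Since $(\blank)^{[1]}$ is the identity, only $n\ge 2$ requires a proof. The wording of \cite[Thm.\ 1.2]{KR} also includes $\FF_1$. That case is not covered by the proof given there, and it has to be excluded because it is false for $X=\IP^d$; see Remark \ref{rem:sharp}.

The proof in \cite[Sect.\ 4]{KR} works with subschemes supported at a single point, and it has two cases. If $n$ is not a binomial coefficient $\binom{m+d}{d}$, jet bundles are used to map a Grassmannian bundle of quotients of a symmetric power of $\Omega_X$ to $X^{[n]}$. The left-inverse then comes from the relative version of Kapranov's exceptional collection. For the remaining $n$, one takes such a Grassmannian family of length $n-1$, counts the generators of its ideals, and adds a further point by passing to a projective bundle. For surfaces, there is another proof in \cite[Sect.\ 3]{KR}, based on the derived McKay correspondence.

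Our observation is that the subschemes do not have to be supported at one point. We fix a set $P$ of $n-2$ distinct points of $X$, and consider the union of $P$ with a moving double point. To let the double point run into $P$, we add its two points one at a time. The first is parametrised by the blow-up $B$ of $X$ in $P$. The resulting subschemes have length at most two at each point, so their ideals have exactly $d$ minimal generators there. The second point is therefore parametrised by a $\IP^{d-1}$-bundle over $B$, and we get a diagram
\begin{equation}\label{eq:diagram}
\begin{gathered}
\xymatrix{
Y=\IP(\cV)\ar[r]^-{\nu}\ar[d]_{p}\ar[dr]^{g} & X^{[n]}\\
B\ar[r]_{b} & X\,.
}
\end{gathered}
\end{equation}
The left-inverse is $Rg_*\bigl(\reg_p(-1)\otimes L\nu^*(\blank)\bigr)$. This removes the case distinction, the jet bundles, the Grassmannians with their semi-orthogonal decompositions, and the binomial count of generators. Unlike those of \cite{KR}, our construction involves a choice, namely that of $P$.

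Two of the ingredients are not new. The procedure for adding a point is the usual description of the nested Hilbert scheme, as in \cite[Sect.\ 1]{EGL}. The idea of adding the last point along a projective bundle, and of using $\reg_p(-1)$ to discard both the contribution of the other points and the difference between the two functors, is taken from the second case of Krug and Rennemo \cite[Sect.\ 4.4]{KR}. Our contribution is the choice of the family to which this idea is applied. We prove what we need of both ingredients, and use no result of \cite{KR}.

\subsection*{General conventions}
Schemes are quasi-projective over $\IC$; the proof is the same over any algebraically closed field. Throughout, $X$ is a smooth variety of dimension $d$. We write $\D(T)\subset\D(\QCoh(T))$ for the category of perfect complexes on $T$. Derived pull-backs and push-forwards are written $Lf^*$ and $Rf_*$, while $f^*$ and $f_*$ are the ordinary ones. Tensor products of complexes are derived. For a sheaf $\cK$ on $T\times X$, we set
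\[
\FM_\cK:=R\pr_{T*}\bigl(\cK\otimes L\pr_X^*(\blank)\bigr)\colon\D(X)\to\D(\QCoh(T))\,.
\]
Projective bundles parametrise rank one quotients. A functor $G$ is a \emph{left-inverse} of $F$ if $G\circ F\cong\id$.

\section{Families of points and Fourier--Mukai transforms}

\subsection{Base change}\label{subsect:basechange}
By a \emph{family of length $k$} over $T$, we mean a closed subscheme $\cZ\subset T\times X$ which is finite and flat of degree $k$ over $T$. Its pull-back $\cZ_S\subset S\times X$ along a morphism $\psi\colon S\to T$ satisfies
\begin{equation}\label{eq:basechange}
(\psi\times\id_X)^*\cI_\cZ\cong\cI_{\cZ_S}\quad,\quad L\psi^*\circ\FM_{\reg_\cZ}\cong\FM_{\reg_{\cZ_S}}\,.
\end{equation}
Both isomorphisms are standard consequences of flatness. The first holds because the ideal sequence of $\cZ$ stays exact after base change. For the second (compare \cite[Lem.\ 2.3]{KR}), note that $\FM_{\reg_\cZ}$ is the derived pull-back along $\cZ\to X$ followed by the push-forward along $\cZ\to T$. This push-forward commutes with derived base change: over affine open sets, the base change map is the isomorphism $A'\otimes^L_AM\cong(A'\otimes_AC)\otimes^L_CM$, where $A'$ is an $A$-algebra, $C$ is a flat $A$-algebra, and $M$ is a complex of $C$-modules.

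The ideal sequence of the universal family induces an exact triangle
\begin{equation}\label{eq:Ftriangle}
\FF_n(E)\to\Ho^*(X,E)\otimes_\IC\reg_{X^{[n]}}\to E^{[n]}\to\FF_n(E)[1]\,,
\end{equation}
natural in $E\in\D(X)$. The complex $E^{[n]}$ is perfect since $\Xi$ is finite and flat over $X^{[n]}$. Hence $\FF_n(E)$ is perfect if $X$ is projective. For other $X$, we regard $\FF_n$ as a functor to $\D(\QCoh(X^{[n]}))$. Our left-inverse is defined on this larger category, so both cases are treated together.

\subsection{Adding a point to a family}
Given a morphism $f\colon T\to X$, we denote the embedding of its graph by $\gamma_f:=(\id_T,f)\colon T\hookrightarrow T\times X$. The following is the construction of \cite[Sect.\ 1]{EGL} and \cite[Sect.\ 4.4]{KR}.

\begin{lemma}\label{lem:add}
Let $\cZ$ be a family of length $k$ over $T$, let $f\colon T\to X$ be a morphism, and let $\gamma_f^*\cI_\cZ\twoheadrightarrow\cL$ be a surjection onto a line bundle. Then there is a family $\cZ'$ of length $k+1$ over $T$ with a short exact sequence
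\begin{equation}\label{eq:add}
0\to\gamma_{f*}\cL\to\reg_{\cZ'}\to\reg_\cZ\to0\,.
\end{equation}
This sequence stays exact on the fibre over every point of $T$.
\end{lemma}

\begin{proof}
As $\gamma_f$ is a closed embedding, the composition $\cI_\cZ\to\gamma_{f*}\gamma_f^*\cI_\cZ\to\gamma_{f*}\cL$ is surjective. Let $\cZ'$ be the subscheme defined by its kernel. Then $\cI_\cZ/\cI_{\cZ'}\cong\gamma_{f*}\cL$, which gives \eqref{eq:add}. The outer terms of \eqref{eq:add} are finite and flat over $T$, of degrees $1$ and $k$. Hence the middle term is finite and flat of degree $k+1$, and restriction to a fibre preserves exactness.
\end{proof}

\section{Reconstruction using a moving double point}

\subsection{The family}
Let $d\ge2$ and $n\ge 2$. Choose a reduced subscheme $P\subset X$ of $n-2$ points, and let $b\colon B\to X$ be the blow-up in $P$. For $n=2$, this means that $P=\emptyset$ and $B=X$.

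We start with the constant family $B\times P$ over $B$. We have $\gamma_b^*\cI_{B\times P}\cong b^*\cI_P$. This sheaf surjects onto the ideal $\cI_P\cdot\reg_B$ of the exceptional divisor, which is a line bundle. Thus, Lemma \ref{lem:add} gives a family $\cW\subset B\times X$ of length $n-1$.

\begin{lemma}\label{lem:V}
The sheaf $\cV:=\gamma_b^*\cI_\cW$ is a vector bundle of rank $d$ on $B$.
\end{lemma}

\begin{proof}
Since $B$ is a variety, it is enough to show that the fibre $\cV(t)$ has dimension $d$ at every closed point $t\in B$; see \cite[Exercise II.5.8]{Har}. Set $x:=b(t)$, let $\fm\subset\reg_{X,x}$ be the maximal ideal, and let $I\subset\reg_{X,x}$ be the ideal of the subscheme $\cW_t\subset X$ at $x$. By \eqref{eq:basechange}, we have $\cV(t)\cong I/\fm I$.

Since $P$ is reduced, the exact sequence $0\to\IC(x)\to\reg_{\cW_t}\to\reg_P\to0$ shows that $I$ has colength $e\in\{1,2\}$. If $e=1$, then $I=\fm$. If $e=2$, then $I$ is the preimage in $\fm$ of a hyperplane in $\fm/\fm^2$. Either way,
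\[
I=(z_1^e,z_2,\dots,z_d)
\]
for suitable generators $z_1,\dots,z_d$ of $\fm$. An ideal of height $d$ cannot be generated by fewer than $d$ elements, so $\dim I/\fm I=d$ by Nakayama's lemma.
\end{proof}

Let $p\colon Y:=\IP(\cV)\to B$ be the associated $\IP^{d-1}$-bundle, and set $g:=b\circ p$. By \eqref{eq:basechange}, the pulled back family $\cW_Y$ satisfies $\gamma_g^*\cI_{\cW_Y}\cong p^*\cV$. We apply Lemma \ref{lem:add} once more, now to the universal quotient $p^*\cV\twoheadrightarrow\reg_p(1)$. This gives a family $\cZ$ of length $n$ over $Y$ with a short exact sequence
\begin{equation}\label{eq:Z}
0\to\gamma_{g*}\reg_p(1)\to\reg_\cZ\to\reg_{\cW_Y}\to0\,.
\end{equation}
The classifying morphism $\nu\colon Y\to X^{[n]}$ of $\cZ$ completes the diagram \eqref{eq:diagram}.

\subsection{The left-inverse}
We use the standard formulae
\begin{equation}\label{eq:cohomology}
Rp_*\reg_p(-1)\cong0\quad,\quad Rp_*\reg_Y\cong\reg_B\quad,\quad Rb_*\reg_B\cong\reg_X\,.
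\end{equation}
All three come from the cohomology of line bundles on $\IP^{d-1}$; see \cite[Thm.\ III.5.1]{Har}. The first two are immediate from it, as $d\ge 2$. The third can be checked \'etale locally, hence for the blow-up of the origin in $\IA^d$. This is the total space of $\reg_{\IP^{d-1}}(-1)$, and the cohomology of its structure sheaf is $\bigoplus_{j\ge0}\Ho^*(\IP^{d-1},\reg(j))=\IC[z_1,\dots,z_d]$, concentrated in degree zero.

\begin{theorem}\label{thm:G}
For $d\ge2$ and $n\ge2$, the functor
\[
G:=Rg_*\bigl(\reg_p(-1)\otimes L\nu^*(\blank)\bigr)\colon\D(\QCoh(X^{[n]}))\to\D(\QCoh(X))
\]
maps $\D(X^{[n]})$ to $\D(X)$, and there are isomorphisms
\[
E\cong G(E^{[n]})\cong G(\FF_n(E))[1]
\]
which are natural in $E\in\D(X)$.
\end{theorem}

\begin{proof}
The functor $G$ preserves perfect complexes because $g$ is proper and $X$ is smooth. Write $G=H\circ L\nu^*$ with $H:=Rg_*(\reg_p(-1)\otimes\blank)$. The projection formula and \eqref{eq:cohomology} give
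\begin{equation}\label{eq:H}
H\circ Lp^*\cong0\quad,\quad H\bigl(\reg_p(1)\otimes Lg^*E\bigr)\cong Rg_*\reg_Y\otimes E\cong E\,.
\end{equation}
Now take the Fourier--Mukai transforms of $E$ along the three terms of \eqref{eq:Z}. Using the projection formula for the first term and \eqref{eq:basechange} for the other two, we get an exact triangle
\[
\reg_p(1)\otimes Lg^*E\to L\nu^*E^{[n]}\to Lp^*\FM_{\reg_\cW}(E)\to\reg_p(1)\otimes Lg^*E[1]\,,
\]
natural in $E$. By \eqref{eq:H}, the functor $H$ annihilates the third term, and so turns the first arrow into a natural isomorphism $E\cong G(E^{[n]})$.

The pull-back of $\Ho^*(X,E)\otimes_\IC\reg_{X^{[n]}}$ along $\nu$ is $Lp^*\bigl(\Ho^*(X,E)\otimes_\IC\reg_B\bigr)$, which is annihilated by $H$ too. Hence $G$ turns the last arrow of \eqref{eq:Ftriangle} into a natural isomorphism $G(E^{[n]})\cong G(\FF_n(E))[1]$.
\end{proof}

Thus $G$ is left-inverse to $(\blank)^{[n]}$ and $G[1]$ is left-inverse to $\FF_n$, which proves Theorem \ref{thm:main}.

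\begin{remark}
Over $X\setminus P$, the morphism $b$ is an isomorphism and $\cV$ is the cotangent bundle. There, $\nu$ sends a tangent direction to the union of $P$ with the corresponding double point. In particular, for $n=2$, the functor $G$ is the functor $K$ of \cite[Thm.\ 4.1]{KR}.
\end{remark}

\begin{remark}\label{rem:sharp}
Neither numerical assumption of Theorem \ref{thm:main} can be dropped. For $X=\IP^d$, $n=1$, and $E=\reg_X$, the middle arrow of \eqref{eq:Ftriangle} is an isomorphism. Hence $\FF_1(\reg_X)\cong0$, and $\FF_1$ has no left-inverse. For $d=1$, the morphism $p$ is an isomorphism, so the first formula of \eqref{eq:cohomology} fails. The conclusion can fail as well: on $\IP^1$, we have $(\reg\oplus\reg)^{[2]}\cong(\reg(1)\oplus\reg(-1))^{[2]}$ by \cite[Sect.\ 2.1]{BN}.
\end{remark}

\end{document}
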